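\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thr}{Theorem}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{stat}[thr]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
\newtheorem{question}[thr]{Question}

\theoremstyle{remark}
\newtheorem{remr}[thr]{Remark}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Ro{\overline{\mathbb{R}}}
\def\F{\mathcal{F}}
\def\E{\mathbb{E}}
\def\oo{\boldsymbol{\infty}}
\def\trop{\operatorname{tropical\,\,rank\,}}
\def\Kap{\operatorname{Kapranov\,\,rank\,}}

\begin{document}

\title{A sharp separation between tropical matrix ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how small the tropical rank of a matrix can be if its Kapranov rank is nearly full. We construct $n\times n$ matrices with Kapranov rank at least $(1-\alpha)n$ and tropical rank at most $5\alpha^{-2}\ln(1+\alpha^2n)$, which improves the bound $4\alpha^{-2}\sqrt{n}\ln n$ of Shitov. Using random sampling, we prove a converse over infinite fields, and it shows that the logarithm is necessary. For $n\times 2n$ matrices, our bounds match in both parameters: the smallest possible tropical rank is $\Theta(\alpha^{-1}\ln(1+\alpha n))$ for all $\alpha\in(0,0.1)$, and the largest difference between the two ranks is $n-\Theta(\sqrt{n\ln n})$.
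\end{abstract}

\maketitle

The \textit{tropical semiring} is the set $\Ro=\R\cup\{\infty\}$ with the operations $\min$ and $+$. Develin, Santos, and Sturmfels~\cite{DSS} introduced two rank functions for matrices over it. The \textit{tropical rank} is the size of a largest non-singular submatrix, and the \textit{Kapranov rank} over a field $\mathbb{F}$ is the least rank of a lifting to power series with coefficients in $\mathbb{F}$. The definitions are recalled in Section~\ref{secprel}.

The tropical rank never exceeds the Kapranov rank, and the cases in which the two must agree were studied in~\cite{CJR, DSS, Shbasis}. Kim and Roush~\cite{KR} showed that the Kapranov rank is unbounded on matrices of tropical rank three. Random $01$-matrices give another kind of separation, because their triangular submatrices have logarithmic size~\cite{IJR}, while counting arguments bound the minimum rank of a random pattern from below by a constant fraction of its order (see~\cite{HHMS} for the symmetric case). Shitov proved that the Kapranov rank can be nearly full, over every field, while the tropical rank is small.

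\begin{thr}[\cite{Shsep}]\label{throld}
If $n>1000$ and $\alpha\in(0,0.1)$, then some $n\times n$ matrix has tropical rank at most $4\alpha^{-2}\sqrt{n}\ln n$ and Kapranov rank at least $(1-\alpha)n$.
\end{thr}

Our aim is to find the correct trade-off between $\alpha$ and the tropical rank, including the case when $\alpha$ tends to zero. We allow rectangular matrices. The first result removes the factor $\sqrt{n}$ from Theorem~\ref{throld}, and it saves a further factor of $1/\alpha$ if the matrix is not close to square.

\begin{thr}\label{thrconstr}
Let $d\leqslant n\leqslant 2d$ and $\alpha\in(0,1)$, and put $\beta=\alpha(n-d+\alpha d)/n$. There is a real $d\times n$ matrix $A$ such that, over every field,
$$\trop(A)\leqslant\frac{5\ln(1+\beta d)}{\beta}\quad\mbox{and}\quad\Kap(A)\geqslant(1-\alpha)d.$$
In particular, the tropical rank is at most $5\alpha^{-2}\ln(1+\alpha^2d)$ if $n=d$, and it is at most $10\alpha^{-1}\ln(1+\alpha d)$ if $n=2d$.
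\end{thr}

Most of the paper is devoted to the converse. It is known that, over $\mathbb{C}$, any $r+1$ rows of a real matrix of tropical rank $r$ have Kapranov rank at most $r$ (Theorem~5.5 in~\cite{DSS}). Splitting the rows into groups, one bounds the Kapranov rank of the whole matrix by $d-\lfloor d/(r+1)\rfloor$. This forces $r$ to be of order at least $\min\{d,1/\alpha\}$ in the above setting. We gain the missing logarithmic factor.

\begin{thr}\label{thrconv}
There is an absolute constant $c>0$ with the following property. Let $\mathbb{F}$ be an infinite field, let $\alpha\in(0,0.1)$, and let $d\leqslant n\leqslant d\exp(\sqrt{1+\alpha d})$. If a $d\times n$ tropical matrix $A$ has Kapranov rank at least $(1-\alpha)d$ over $\mathbb{F}$, then
$$\trop(A)\geqslant\frac{c\ln(1+\alpha d)}{\alpha}.$$
\end{thr}

The condition on $n$ holds for every $\alpha$ if $d\leqslant n\leqslant 2d$. Some assumption on the field is needed, see Remark~\ref{remF2}. Together, the two theorems give the following.

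\begin{cor}\label{cormain}
Let $\mathbb{F}$ be infinite, and let $\varepsilon>0$. The implied constants below depend on $\varepsilon$ only.

\noindent (1) If $\alpha\in(0,0.1)$ and $(1+\varepsilon)d\leqslant n\leqslant d\exp(\sqrt{1+\alpha d})$, then the smallest tropical rank of a $d\times n$ matrix with Kapranov rank at least $(1-\alpha)d$ is
$$\Theta\left(\frac{\ln(1+\alpha d)}{\alpha}\right).$$

\noindent (2) If $d$ is large and $(1+\varepsilon)d\leqslant n\leqslant d\exp(d^{1/4})$, then the largest difference between the Kapranov rank and the tropical rank of a $d\times n$ matrix is $d-\Theta(\sqrt{d\ln d})$.

\noindent (3) For large $n$, the largest such difference for an $n\times n$ matrix is at least $n-O(n^{2/3}(\ln n)^{1/3})$ and at most $n-\Omega(\sqrt{n\ln n})$.
\end{cor}

For comparison, Theorem~\ref{throld} gives the difference $n-O(n^{5/6}(\ln n)^{1/3})$. For square matrices, our results determine the optimal order $\ln n$ for each fixed $\alpha\in(0,0.1)$, but the two bounds differ by a factor of up to order $1/\alpha$. We have not closed this gap. Remark~\ref{remKST} suggests that Theorem~\ref{thrconstr} is the sharp one.

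\begin{question}
Does every $n\times n$ matrix with complex Kapranov rank at least $(1-\alpha)n$, where $\alpha<0.1$, have tropical rank $\Omega(\alpha^{-2}\ln(1+\alpha^2n))$? Does Theorem~\ref{thrconv} hold with no upper bound on $n$?
\end{question}

\section{Preliminaries. Combinations of the rows of a tropical matrix}\label{secprel}

We write $[d]=\{1,\ldots,d\}$. Minima and inequalities of vectors are understood coordinatewise, and $\oo$ is the vector with all coordinates infinite. Let $\F$ be the field of formal sums $a=\sum_{e\in\R}a_et^e$ with coefficients in $\mathbb{F}$ and well-ordered support. We denote by $\deg a$ the least exponent occurring in $a$, and we set $\deg0=\infty$ and $t^\infty=0$.

\begin{defn}
A square matrix $B$ over $\Ro$ is \textit{non-singular} if the minimum of $\sum_iB_{i\pi(i)}$ over all permutations $\pi$ is finite and attained exactly once. The \textit{tropical rank} of a matrix $A$ is the largest order of a non-singular submatrix. A matrix $L$ over $\F$ is a \textit{lifting} of $A$ if $\deg L_{ij}=A_{ij}$ for all $i,j$, and the \textit{Kapranov rank} of $A$ is the least rank of a lifting.
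\end{defn}

Vectors $z^1,\ldots,z^m$ are \textit{dependent} if there are $\lambda_1,\ldots,\lambda_m\in\Ro$, not all infinite, such that $\min_k(\lambda_k+z^k_j)$ is infinite or attained at least twice for every coordinate $j$. We use the following theorem, see also Section~4 of~\cite{AGG}.

\begin{thr}[Izhakian and Rowen~\cite{IR}]\label{thrIR}
The tropical rank of a matrix over $\Ro$ equals the largest number of its independent rows, and also the largest number of its independent columns.
\end{thr}

For a $d\times n$ matrix $A$ and a vector $x\in\Ro^d$, we put
$$(x\odot A)_j=\min_i(x_i+A_{ij})\quad\mbox{and}\quad N_j(x)=\{i\in[d]:x_i+A_{ij}=(x\odot A)_j\}.$$
Note that $N_j(x)=[d]$ if $(x\odot A)_j=\infty$. If $x=\min_k(\lambda_k+x^k)$, then $x\odot A=\min_k(\lambda_k+x^k\odot A)$, and it is immediate that
\begin{equation}\label{eqmono}
N_j(x^k)\subseteq N_j(x)\quad\mbox{whenever}\quad(x\odot A)_j=\lambda_k+(x^k\odot A)_j.
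\end{equation}
A column is called \textit{finite} if all its entries are real. The next two lemmas are versions of the tropical Radon and centerpoint theorems (compare~\cite{GM}), with the rank in place of the ambient dimension. Throughout, $r$ and $h$ are positive integers.

\begin{lem}\label{lemradon}
Let $A$ have tropical rank at most $r$, and let $x^0,\ldots,x^r\in\Ro^d$. There are $\lambda_0,\ldots,\lambda_r\in\Ro$ with $\min_k\lambda_k=0$ such that $\min_k(\lambda_k+(x^k\odot A)_j)$ is attained at least twice for every $j$.
\end{lem}

\begin{proof}
We need to show that the matrix $B$ with rows $x^k\odot A$ has dependent rows. Otherwise it has $r+1$ independent columns by Theorem~\ref{thrIR}. The same columns of $A$ are dependent, with some coefficients $\nu_j$. Fix $k$, and let a pair $(i,j)$ minimize $x^k_i+A_{ij}+\nu_j$. If the minimum is finite, then it is also attained by a pair $(i,j')$ with $j'\neq j$. So $\min_j(B_{kj}+\nu_j)$ is infinite or attained twice for every $k$, which is a contradiction.
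\end{proof}

\begin{lem}\label{lemcenter}
Let $A$ have a finite column and tropical rank at most $r$, and let $F$ be a set of more than $(h-1)r$ row indexes. There is $x\in[0,\infty]^d\setminus\{\oo\}$ such that $|N_j(x)\cap F|\geqslant h$ for all $j$.
\end{lem}

\begin{proof}
For each $C\subset F$ of size $h-1$, let $V_C$ consist of the vectors $x\odot A$ for which $x\neq\oo$ and $x_i=\infty$ for all $i\notin F\setminus C$. No such vector equals $\oo$, because $A$ has a finite column. Any $r$ of the sets $V_C$ contain a common row of $A$.

We show by induction that any $m>r$ of these sets intersect. Choose $r+1$ of them, $V_{C_0},\ldots,V_{C_r}$, and let $z^k$ belong to all the $m$ sets except possibly $V_{C_k}$. By Lemma~\ref{lemradon}, some combination $\min_k(\lambda_k+z^k)\neq\oo$ does not change if any one term is omitted. So it belongs to all the $m$ sets.

Thus there is a vector $z$ which can be written as $x^C\odot A$ for every $C$, with $x^C$ as in the definition of $V_C$. Let $x=\min_Cx^C$, so that $x\odot A=z$. If $z_j=\infty$, then $F\subseteq N_j(x)$. Otherwise $N_j(x^C)$ is a non-empty subset of $F\setminus C$, and it lies in $N_j(x)$ by~\eqref{eqmono}. In both cases, no $C$ contains $N_j(x)\cap F$, so this set has at least $h$ elements. It remains to add a large constant to the coordinates of $x$.
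\end{proof}

\section{Constructing matrices of small tropical rank}

As in~\cite{Shsep}, we combine a random pattern of zeros with entries that are linearly independent over $\mathbb{Q}$, and we estimate the transcendence degree of a lifting. The factor $\sqrt{n}$ in~\cite{Shsep} comes from a passage from supertropical matrices to tropical ones, and we avoid this step.

\begin{lem}\label{lemconstr}
If $1\leqslant k\leqslant d\leqslant n$, then there is a real $d\times n$ matrix of tropical rank at most $2k-1$ whose Kapranov rank $\rho$ over any field satisfies
\begin{equation}\label{eqconstr}
(d-\rho)(n-\rho)\leqslant\frac{dn}{k}\ln\frac{e^2dn}{k^2}.
\end{equation}
\end{lem}

\begin{proof}
Denote the right-hand side by $\gamma$, and pick $\lfloor\gamma\rfloor$ positions of the matrix independently and uniformly. They miss a given $k\times k$ submatrix with probability at most $\exp(-\lfloor\gamma\rfloor k^2/(dn))\leqslant e(e^2dn/k^2)^{-k}$. Since $k!\geqslant e(k/e)^k$, there are at most $e^{-2}(e^2dn/k^2)^k$ such submatrices. So some set $G$ of at most $\gamma$ positions meets all of them. Let $A$ be zero on $G$, and let its other entries be positive numbers that are linearly independent over $\mathbb{Q}$.

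Let $B$ be a non-singular $m\times m$ submatrix of $A$, with columns ordered so that the optimal permutation is the identity. Draw an arc $u\to v$ if $u\neq v$ and $B_{uv}=0$. Since $B$ is nonnegative, a directed cycle would give a second permutation with no larger sum. So we can reorder the indexes in such a way that $B$ has no zeros below the diagonal. Its lower left $\lfloor m/2\rfloor\times\lfloor m/2\rfloor$ corner then misses $G$, and hence $m\leqslant2k-1$.

In any lifting, distinct monomials in the entries outside $G$ have distinct degrees, so these entries are algebraically independent over $\mathbb{F}$. The entries of a matrix of rank $\rho$ are rational functions of those lying in suitable $\rho$ rows or $\rho$ columns. Therefore $dn-|G|\leqslant dn-(d-\rho)(n-\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrconstr}]
Put $y=\beta d$. If $5\ln(1+y)\geqslant y$, then the required bound on the tropical rank is at least $d$, and any matrix with entries linearly independent over $\mathbb{Q}$ will do. Otherwise $y>10$, and we take $k=\lceil2\beta^{-1}\ln(1+y)\rceil$. Since $\beta<1$, we have $2k-1\leqslant5\beta^{-1}\ln(1+y)<d$. Also $k\beta>2\ln11>\sqrt{2}e$, so
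$$\ln\frac{e^2dn}{k^2}\leqslant2\ln\frac{\sqrt{2}ey}{k\beta}\leqslant2\ln y\leqslant k\beta.$$
Now~\eqref{eqconstr} gives $(d-\rho)(n-\rho)\leqslant\beta dn=\alpha d(n-d+\alpha d)$, that is, $d-\rho\leqslant\alpha d$. Finally, $\beta=\alpha^2$ if $n=d$, and $\alpha/2\leqslant\beta\leqslant\alpha$ if $n=2d$.
\end{proof}

\begin{remr}\label{remKST}
For square matrices, counting rationally independent entries cannot give more than this. Let a real $n\times n$ matrix have tropical rank less than $k$, where $\ln n\leqslant k\leqslant n/2$, and take any set of its entries that is linearly independent over $\mathbb{Q}$. A square submatrix inside this set is non-singular, so the set contains no $k\times k$ submatrix. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, the number of the remaining entries is at least
$$n(n-k+1)\left(1-\Big(\frac{k-1}{n}\Big)^{1/k}\right)\geqslant\frac{n^2}{4k}\ln\frac{n}{k},$$
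which has the same order as the right-hand side of~\eqref{eqconstr}.
\end{remr}

\section{Reducing the lifting problem to a packing problem}

We turn to Theorem~\ref{thrconv}. A vector $x$ with $|N_j(x)|\geqslant2$ for all $j$ is a tropical relation among the rows of $A$. We show that several relations can be lifted at once if their minima do not overlap too much.

\begin{defn}\label{defpack}
Let $h\geqslant2$. An \textit{$h$-packing of size $s$} in $A$ consists of vectors $x^1,\ldots,x^s\in\Ro^d\setminus\{\oo\}$ and $h$-element sets $M^b_j\subseteq N_j(x^b)$, where $b\in[s]$ and $j\in[n]$, such that the \textit{load}
$$\mu_{ij}=|\{b\in[s]:i\in M^b_j\}|$$
of every position $(i,j)$ is at most $h-1$.
\end{defn}

The following lemma is an instance of the relation between stable intersections of tropical hyperplanes and transversal matroids described by Fink and Rinc\'on~\cite{FR}. Inequality~\eqref{eqHall} is the dragon marriage condition of Postnikov~\cite{Post}.

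\begin{lem}\label{lemlift}
If $\mathbb{F}$ is infinite, and $A$ has a finite column and an $h$-packing of size $s$, then $\Kap(A)\leqslant d-s$.
\end{lem}

\begin{proof}
For every $j$ and every non-empty $B\subseteq[s]$, the bound on the loads gives
\begin{equation}\label{eqHall}
\Big|\bigcup_{b\in B}N_j(x^b)\Big|\geqslant\frac{h|B|}{h-1}>|B|.
\end{equation}
Let $X$ be the $s\times d$ matrix with entries $c_{bi}t^{x^b_i}$, where $c_{bi}\in\mathbb{F}$ are to be chosen. For each $j$, let $B_j$ be the set of those $b$ for which $(x^b\odot A)_j$ is finite, and consider the matrix
$$Y^j=\left(c_{bi}\,t^{x^b_i+A_{ij}-(x^b\odot A)_j}\right)_{b\in B_j,\,i\in[d]}.$$
Its entries have nonnegative degrees. The matrix $\overline{Y}{}^j$ of its constant terms has $c_{bi}$ at the positions with $i\in N_j(x^b)$ and zeros elsewhere. By~\eqref{eqHall} and Hall's theorem, after the deletion of any one column, $\overline{Y}{}^j$ still has a minor of order $|B_j|$ which is a non-zero polynomial in the $c_{bi}$. Since $\mathbb{F}$ is infinite, we can choose the $c_{bi}$ so that all these minors, for all $j$, are non-zero.

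Then $\overline{Y}{}^j$ has full row rank, and each of its columns is a linear combination of the others. So its kernel lies in no coordinate hyperplane, and hence it contains a vector $\overline{v}$ with no zero coordinates. Let $I$ index a basis among the columns of $\overline{Y}{}^j$. We put $v_i=\overline{v}_i$ for $i\notin I$, and we find the other coordinates of $v$ from the system $Y^jv=0$. The determinant of this system has degree zero, so every $v_i$ has nonnegative degree and constant term $\overline{v}_i$.

Setting $L_{ij}=v_it^{A_{ij}}$, and doing this for each $j$, we get a lifting $L$ of $A$. The $(b,j)$ entry of $XL$ is zero: for $b\in B_j$ this follows from $Y^jv=0$, and for $b\notin B_j$ all its summands vanish. If the $j$th column of $A$ is finite, then $B_j=[s]$, and $Y^j$ is obtained from $X$ by scaling rows and columns. Thus $X$ has rank $s$, and $L$ has rank at most $d-s$.
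\end{proof}

\section{Finding a relation of small weight}

In this section, the positions $(i,j)$ carry real weights $w_{ij}\geqslant0$, and we look for a relation that attains its minima at light positions. We assume that $A$ has a finite column and tropical rank at most $r$.

For $x\neq\oo$, let $\omega_j(x)$ be the $h$th smallest of the numbers $w_{ij}$ with $i\in N_j(x)$, counted with multiplicity. We set $\omega_j(x)=\infty$ if $|N_j(x)|<h$, and $\omega_j(\oo)=0$. Given real \textit{thresholds} $T_1,\ldots,T_n\geqslant0$, we define
$$U_j=\{x\in[0,\infty]^d:\omega_j(x)\leqslant T_j\}.$$
Each condition $i\in N_j(x)$ defines a closed subset of $[0,\infty]^d$, so $U_j$ is compact. It contains $\oo$, and it is closed under taking minima by~\eqref{eqmono}. Hence any intersection of these sets has a least element: choose a minimizer for each coordinate and take the minimum of the chosen vectors.

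\begin{defn}
Let $x^*$ be the least element of $U_1\cap\ldots\cap U_n$, and let $x^{(j)}$ be the least element of $[0,\infty]^d$ that belongs to all $U_k$ with $k\neq j$. The index $j$ is \textit{critical} if $x^{(j)}\notin U_j$.
\end{defn}

We have $x^*=x^{(j)}$ if $j$ is not critical, and $\omega_j(x^*)\leqslant T_j<\omega_j(x^{(j)})$ if it is. In both cases,
\begin{equation}\label{eqomega}
\omega_j(x^*)\leqslant\min\{T_j,\omega_j(x^{(j)})\}.
\end{equation}

\begin{lem}\label{lemcrit}
There are at most $r$ critical indexes.
\end{lem}

\begin{proof}
Suppose $J$ is a set of $r+1$ critical indexes. The vectors $x^{(k)}$ with $k\in J$ differ from $\oo$. We apply Lemma~\ref{lemradon} to them and put $x=\min_{k\in J}(\lambda_k+x^{(k)})$, which lies in $[0,\infty]^d$. For every column $j$, the minimum in that lemma is attained by some $k\neq j$. By~\eqref{eqmono}, we get $\omega_j(x)\leqslant\omega_j(x^{(k)})\leqslant T_j$, so $x$ belongs to every $U_j$. Now take $k$ with $\lambda_k=0$. Then $x\leqslant x^{(k)}$, and the minimality of $x^{(k)}$ gives $x^{(k)}=x\in U_k$. This is a contradiction.
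\end{proof}

We now choose the thresholds at random. The comparison of the weight of $x^*$ with the number of critical indexes is a continuous form of the sampling lemma of Clarkson~\cite{Cl} and G\"artner and Welzl~\cite{GW}. The logarithm in Theorem~\ref{thrconv} comes from the parameter $\Lambda$ below.

\begin{lem}\label{lemlight}
Let $W=\sum_{i,j}w_{ij}$, and let $\Lambda>0$ satisfy $d\geqslant2hre^\Lambda$. There are a vector $x\neq\oo$ and $h$-element sets $M_j\subseteq N_j(x)$ such that
$$\sum_{j=1}^n\sum_{i\in M_j}w_{ij}\leqslant\frac{2hW}{d}\left(1+\frac{r}{\Lambda}\right).$$
\end{lem}

\begin{proof}
The case $W=0$ follows from Lemma~\ref{lemcenter}. Otherwise, let the $T_j$ be independent exponential random variables of rate $\ell=\Lambda d/W$. We write
$$W_i=\sum_jw_{ij},\qquad\omega=\sum_j\omega_j(x^*),\qquad F=\{i:w_{ij}\leqslant T_j\mbox{ for all }j\}.$$
The probability that $i\in F$ is $p_i=e^{-\ell W_i}$. By convexity,
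$$Z=\E|F|=\sum_ip_i\geqslant de^{-\Lambda}\geqslant2hr.$$

Fix $i$ and condition on the event $i\in F$. Then the variables $E_j=T_j-w_{ij}$ are again independent and exponential of rate $\ell$. Put $v_j=\max\{0,\omega_j(x^{(j)})-w_{ij}\}$, which may be infinite. Since $x^{(j)}$ is determined by the thresholds other than $T_j$, the variable $v_j$ is independent of $E_j$. The index $j$ is critical exactly when $E_j<v_j$, and~\eqref{eqomega} gives $\omega_j(x^*)\leqslant w_{ij}+\min\{E_j,v_j\}$. For every fixed $v\in[0,\infty]$, we have
$$\E\min\{E_j,v\}=\frac{1-e^{-\ell v}}{\ell}=\frac{\Pr(E_j<v)}{\ell}.$$
Summing over $j$ and using Lemma~\ref{lemcrit}, we get $\E(\omega\mid i\in F)\leqslant W_i+r/\ell$.

As $p_i$ is a decreasing function of $W_i$, Chebyshev's sum inequality gives $\sum_ip_iW_i\leqslant ZW/d$. Therefore,
$$\E\big(|F|\,\omega\big)\leqslant\sum_ip_i\left(W_i+\frac{r}{\ell}\right)\leqslant Z\,\frac{W}{d}\left(1+\frac{r}{\Lambda}\right).$$
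On the other hand, the outcomes with $|F|>hr$ contribute at least $Z-hr\geqslant Z/2$ to $\E|F|$. So at least one of them has $\omega\leqslant2(W/d)(1+r/\Lambda)$.

For this outcome, Lemma~\ref{lemcenter} gives a vector other than $\oo$ in $U_1\cap\ldots\cap U_n$, and hence $x^*\neq\oo$. We take $x=x^*$ and let $M_j$ consist of $h$ indexes in $N_j(x)$ with the smallest weights $w_{ij}$. The total weight of these sets is at most $h\omega$.
\end{proof}

\section{Constructing the packing}

In this section, we apply Lemma~\ref{lemlight} repeatedly and complete the proofs. The weights are exponential in the current loads, as is usual in greedy algorithms for packing problems (see~\cite{Young}).

\begin{stat}\label{statmain}
Let $\mathbb{F}$ be infinite, let $d\leqslant n$, and let $A$ be a $d\times n$ matrix with a finite column and tropical rank $r<d$. Put
$$h=\left\lceil11\ln\frac{n}{r}\right\rceil\quad\mbox{and}\quad\Lambda=\ln\frac{d}{4hr}.$$
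If $\Lambda>0$, then
$$\Kap(A)<d-\frac{d\Lambda}{8(\Lambda+r)}.$$
\end{stat}

\begin{proof}
Since $\Lambda>0$, we have $n/r>4$, and so $h\geqslant2$. Let $\sigma=d\Lambda/(4(\Lambda+r))$. By Lemma~\ref{lemlift}, it suffices to find an $h$-packing of size greater than $\sigma/2$. We start with the empty packing and add one vector at a time. For the current packing, of size $s$, we put $\Phi=\sum_{i,j}(2^{\mu_{ij}}-1)$, and we maintain the inequality
\begin{equation}\label{eqPhi}
\Phi+n\sigma\leqslant n\sigma\, e^{hs/\sigma}.
\end{equation}
Assuming $s\leqslant\sigma/2$, we show how to add one more vector.

Call a row \textit{full} if it has a position of load $h-1$. Each full row contributes at least $2^{h-1}-1\geqslant2^{h-2}$ to $\Phi$. So, by~\eqref{eqPhi}, there are at most $4n\sigma(\sqrt{e}/2)^h$ full rows. Using $\sigma\leqslant d\Lambda/(4r)$, $\Lambda\leqslant\ln(n/r)\leqslant n/(2r)$, and $11\ln(2/\sqrt{e})>2$, we get
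$$4n\sigma\leqslant\frac{d}{2}\left(\frac{n}{r}\right)^2\leqslant\frac{d}{2}\left(\frac{2}{\sqrt{e}}\right)^h.$$
Hence at least $d/2=2hre^\Lambda$ rows are not full.

We apply Lemma~\ref{lemlight} to the submatrix formed by these rows, with the weights $w_{ij}=2^{\mu_{ij}}-1$, and we extend the resulting vector by $\infty$ on the full rows. This gives $x\neq\oo$ and $h$-element sets $M_j\subseteq N_j(x)$ that avoid the full rows and have total weight at most
$$\frac{4h\Phi}{d}\left(1+\frac{r}{\Lambda}\right)=\frac{h\Phi}{\sigma}.$$
After adding them to the packing, all loads remain at most $h-1$, and $\Phi$ increases by
$$\sum_{j=1}^n\sum_{i\in M_j}(w_{ij}+1)\leqslant\frac{h\Phi}{\sigma}+hn=\frac{h}{\sigma}(\Phi+n\sigma).$$
Since $1+h/\sigma\leqslant e^{h/\sigma}$, inequality~\eqref{eqPhi} holds for the new packing.
\end{proof}

\begin{remr}\label{remF2}
The proposition and Theorem~\ref{thrconv} fail over the field of two elements. The $d\times d$ matrix with ones on the diagonal and zeros elsewhere has tropical rank at most two. The constant terms of any of its liftings over this field form the all-ones matrix minus the identity, which has rank at least $d-1$.
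\end{remr}

\begin{proof}[Proof of Theorem~\ref{thrconv}]
The tropical rank of $A$ is positive, as its Kapranov rank is. We append a column of zeros to $A$. This does not decrease the Kapranov rank, and it increases the tropical rank by at most one, so at most by a factor of two. It is therefore enough to bound the tropical rank $r$ of the new matrix, which has at most $2n$ columns. Put $y=\alpha d$ and $u=d/r$, and let $u_0>1$ be a large absolute constant.

Suppose first that $u\leqslant u_0(1+y)^{2/3}$. We have
$$\ln(1+y)\leqslant3\left((1+y)^{1/3}-1\right)\leqslant\frac{3y}{(1+y)^{2/3}},$$
and so $r=y/(\alpha u)\geqslant\ln(1+y)/(3u_0\alpha)$.

Now let $u>u_0(1+y)^{2/3}$. Then $\ln(n/d)\leqslant\sqrt{1+y}\leqslant u^{3/4}$. If $u_0$ is large enough, the number $h$ in Proposition~\ref{statmain} satisfies
$$h\leqslant1+11\left(\ln2+u^{3/4}+\ln u\right)\leqslant\frac{u^{4/5}}{4}.$$
Hence $\Lambda\geqslant\frac15\ln u\geqslant\frac2{15}\ln(1+y)$, and the proposition gives $8\alpha(\Lambda+r)>\Lambda$. Since $\alpha<0.1$, we conclude that
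$$r>\frac{\Lambda}{40\alpha}\geqslant\frac{\ln(1+y)}{300\alpha}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cormain}]
The lower bound in~(1) is Theorem~\ref{thrconv}. For the upper bound, we use Theorem~\ref{thrconstr} with $\min\{n,2d\}$ columns, in which case $\alpha\min\{\varepsilon,1\}/2\leqslant\beta\leqslant\alpha$. If $n>2d$, we then repeat a column, which changes neither rank.

To get~(2), we apply~(1) with $\alpha=\sqrt{(\ln d)/d}$. Some matrix has Kapranov rank at least $d-\sqrt{d\ln d}$ and tropical rank $O(\sqrt{d\ln d})$. Conversely, every matrix either has Kapranov rank less than $d-\sqrt{d\ln d}$ or has tropical rank $\Omega(\sqrt{d\ln d})$.

The last sentence uses only Theorem~\ref{thrconv}, so it holds for $n=d$ as well, and this proves the upper bound in~(3). The lower bound in~(3) follows from Theorem~\ref{thrconstr} with $d=n$ and $\alpha=((\ln n)/n)^{1/3}$.
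\end{proof}

\end{document}
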